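# A short proof of the regret bound for SL-UCB

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier and Munos (2012) stated an $O(S\sqrt n\log(K/\delta))$ regret bound for SL-UCB, their algorithm for $S$-sparse linear bandits on the unit ball of $\mathbb R^K$. We give a short, self-contained proof for the same algorithm, with the same constant and a smaller failure probability. It uses Hoeffding's and Ville's inequalities and linear algebra, and imports no bandit theorem. The printed statement omits a normalisation of the reward scale. We prove a bound valid at every scale and show that the normalisation cannot be dropped.

## 1. The theorem

Write $\|\cdot\|$ for the Euclidean norm and $\|z\|_A=\sqrt{z^\top Az}$.

**Model.** The unknown $\theta\in\mathbb R^K$ has at most $S$ nonzero coordinates. In round $t=1,\dots,n$ the learner picks $x_t$ with $\|x_t\|\le1$ and observes $r_t=\langle x_t,\theta+\eta_t\rangle$. The noise vectors are i.i.d., and $\eta_t$ is independent of the past and of $x_t$. Its coordinates are independent and centred, with $|\eta_{k,t}|\le\sigma_k/2$. The regret is
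$$R_n=\sum_{t=1}^n\big(\|\theta\|-\langle\theta,x_t\rangle\big).$$

The learner knows bounds $\bar\theta\ge\|\theta\|$ and $\bar\sigma\ge\|\sigma\|$. The standing assumption of [1] is $n\ll K$; we need only $n\le K$. We take $0<\delta\le1/5$, since otherwise the claim of [1] is empty. Put
$$M=\bar\theta+\bar\sigma,\qquad L=\log(2K/\delta),\qquad b=M\sqrt{2L},\qquad \ell=\log(n^2/\delta).$$

**The algorithm SL-UCB** [1] has two phases.

*Exploration.* Play independent uniform points of $K^{-1/2}\{\pm1\}^K$ and compute $\hat\theta_t=\frac Kt\sum_{i\le t}r_ix_i$. Stop at the first time $t=T$ at which
$$\|\hat\theta_t\|_\infty\ge\frac{2b}{\sqrt t}\qquad\text{and}\qquad\|\hat\theta_t\|_\infty\ge\frac b{\sqrt t}+\frac{\sqrt n}t .\tag{1}$$
Set $T=n$ if this never happens. Let $\mathcal A=\{k:|\hat\theta_{k,T}|\ge2b/\sqrt T\}$ and $d=|\mathcal A|$.

*ConfidenceBall.* For the remaining $N=n-T$ rounds, work in $\mathbb R^{\mathcal A}=\mathbb R^d$ and restart the clock. Let
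$$A_t=I+\sum_{s<t}x_sx_s^\top,\qquad E_t=\{\nu:\|\nu-c_t\|_{A_t}\le\alpha\},\qquad (x_t,\nu_t)\in\operatorname*{argmax}_{\|x\|\le1,\ \nu\in E_t}\langle x,\nu\rangle,\tag{2}$$
and play $x_t$. The centre is $c_t=A_t^{-1}\sum_{s<t}r_sx_s$ and the radius is $\alpha=\sqrt{128d}\,\ell$.

This description corrects two misprints in [1]. The absolute value in $\mathcal A$ appears in its analysis but not in its pseudo-code, and its definition of $\|z\|_A$ omits the square root.

**Theorem.** Let $B=\max(b^2,\ell)$. With probability at least $1-2\delta$, SL-UCB satisfies
$$R_n\le59\,B\,S\sqrt n .$$
In particular, if $b^2\ge\ell$, which is automatic when $\bar\theta+\bar\sigma\ge1$, then
$$R_n\le118\,(\bar\theta+\bar\sigma)^2\log(2K/\delta)\,S\sqrt n.\tag{3}$$

Theorem 2 of [1] asserts (3) with probability $1-5\delta$ and mentions no normalisation. One is needed: Section 4 shows that (3) can fail when $b^2\le\ell/100$, and that our bound has the right order there. The normalisation concerns only the algorithm's inputs, so $\theta$ and the noise may be arbitrarily small.

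## 2. Previous work and what is new

The only earlier proof of this theorem that I know is the original [1]. It analyses the exploration phase in eleven steps, then imports the regret theorem for ConfidenceBall from Dani, Hayes and Kakade [2]. It also has three gaps:

- Its good event is shown to have probability only $1-2n\delta$.
- Its bound $T\ge b^2\sqrt n/\|\theta\|$ does not follow from the stopping rule.
- Its last line absorbs a term of order $\ell^2S\sqrt n$ into one of order $LS\sqrt n$.

The sharper analysis of Abbasi-Yadkori, Pál and Szepesvári [3] does not close the last gap. It needs the ellipsoids $E_t$ to contain the parameter, which can fail for large $M$. It also loses a factor $\sqrt{\log n}$ in the elliptical potential lemma.

The closest recent result is due to Ben Yahmed, Abeille, Janz and Calauzènes [4]. For smooth, strongly convex action sets, they bound the regret of (2) by $O\big((\alpha+\gamma^2/\alpha)\sqrt{dN}\big)$ up to iterated logarithms, where $\gamma$ bounds the estimation error. Their proof uses a burn-in period, a capped spectral potential and an eigenvalue-doubling induction. Eigenvalue growth on the ball is also studied in [5, 6]. Other algorithms are known for sparse bandits on the hypercube [7, Ch. 23] and for this type of noise without sparsity [8]. None of these results gives (3).

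The present proof is simpler in both phases.

1. **Exploration** takes one application of Hoeffding's inequality and two bounds on $T\|\theta\|_\infty$, both read directly from (1). Section 3.1 replaces Sections 4.1–4.4 of [1].
2. **ConfidenceBall** is handled by one deterministic lemma, which replaces the imported theorem. The new observation is that, measured in the current norm $\|\cdot\|_{A_t^{-1}}$, every later action is at most a constant times as long as the current one. The usual determinant argument, started at time $t$, then loses no logarithm. No burn-in, new potential or induction is needed. Unlike [4], the lemma treats only the ball.

Some ingredients are known. Inequality (7) is the second-order optimality condition for the trust-region problem [9], and a version of it appears in [4]. Using curvature in place of optimism goes back at least to [10]; see also [4, 6]. The determinant argument is standard [2, 3], and the Gaussian mixture in Section 3.3 is taken from [3]. All of these are proved below.

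## 3. Proof

Assume $\theta\ne0$, since otherwise $R_n=0$. From $\delta\le1/5$ and $n\le K$ we have $L\ge2$ and $\log5\le\ell\le2L$. Hence $M\le b/2$ and $\sqrt B\ge5/4$, and $M\ge1$ implies $b^2\ge\ell$.

Let $\theta_{\mathcal A}$ be the restriction of $\theta$ to $\mathcal A$, and let $R'$ be the regret of the second phase for the parameter $\theta_{\mathcal A}$. Then
$$R_n\le2T\|\theta\|+N\big(\|\theta\|-\|\theta_{\mathcal A}\|\big)+R'.\tag{4}$$
We bound these terms by $6.4$, $24.5$ and $28$ times $BS\sqrt n$, respectively. The three constants sum to less than $59$.

### 3.1 Exploration

Define $\hat\theta_t$ for all $t\le n$ by imagining that exploration never stops. With $\varepsilon_i=\sqrt K\,x_i$,
$$t(\hat\theta_{k,t}-\theta_k)=\sum_{i\le t}\Big(\eta_{k,i}+\sum_{j\ne k}\varepsilon_{k,i}\varepsilon_{j,i}(\theta_j+\eta_{j,i})\Big).$$
The $tK$ terms are independent and centred. They are bounded by numbers whose squares sum to at most $tM^2$. By Hoeffding's inequality and a union bound,
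$$\|\hat\theta_t-\theta\|_\infty\le\frac{3b}{2\sqrt t}\qquad\text{for all }t\le n,\tag{5}$$
except with probability $2nKe^{-9L/4}\le2K^2e^{-2L}\le\delta$. Assume (5) from now on, and put $m=\|\theta\|_\infty$. We claim that
$$Tm\le4\sqrt{Bn},\qquad\text{and}\qquad Tm\ge\tfrac12\sqrt n\quad\text{if }T<n.\tag{6}$$

If $T>1$, rule (1) fails at time $T-1$, so (5) gives $(T-1)m\le\frac72\sqrt{Bn}$. Adding $m\le b/2$ gives the first bound. For the second, average the two inequalities in (1) at time $T$. This gives $\|\hat\theta_T\|_\infty\ge\frac{3b}{2\sqrt T}+\frac{\sqrt n}{2T}$, and (5) removes the first summand.

Since $\|\theta\|\le\sqrt S\,m$, the first term of (4) is at most $8\sqrt{SBn}\le6.4\,BS\sqrt n$.

If $T=n$, the other two terms vanish, so suppose $T<n$. By (1) and (5), $\mathcal A$ is a nonempty subset of the support of $\theta$, so $1\le d\le S$. Also $|\theta_k|\le\frac{7b}{2\sqrt T}$ for every $k\notin\mathcal A$. Therefore
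$$\|\theta\|-\|\theta_{\mathcal A}\|\le\frac{\|\theta\|^2-\|\theta_{\mathcal A}\|^2}{\|\theta\|}\le\frac{49\,Sb^2}{4\,Tm}\le\frac{24.5\,SB}{\sqrt n}.$$
This bounds the second term of (4).

### 3.2 A deterministic lemma

**Lemma.** Run (2) for $N$ rounds with any radius $\alpha>0$ and any centres satisfying $\|c_t-\vartheta\|_{A_t}\le\gamma$, where $\vartheta\in\mathbb R^d$. Then
$$\sum_{t\le N}\big(\|\vartheta\|-\langle\vartheta,x_t\rangle\big)\le
\begin{cases}(2\alpha+6\gamma)\sqrt{dN}&\text{if }\gamma\le\alpha,\\[3pt]
(2\gamma^2/\alpha)\sqrt{dN\log_2(1+N)}&\text{if }\gamma>\alpha.\end{cases}$$

*Proof.* Put $u_t=\|\nu_t\|$, $w_t=\|x_t\|_{A_t^{-1}}$, $\lambda_t=\lambda_{\min}(A_t)$ and $\Gamma=\alpha+\gamma$. Optimality in $x$ shows that $\|x_t\|=1$, that $\nu_t=u_tx_t\neq0$, and that $\nu_t$ is a longest vector of $E_t$. Optimality in $\nu$ gives $A_t(\nu_t-c_t)=(\alpha/w_t)x_t$.

**Step 1: one round.** Take $z$ with $\langle x_t,z\rangle\ne0$. Multiply it by a nonzero scalar so that $\|z\|_{A_t}^2=2(\alpha/w_t)\langle x_t,z\rangle$. Expanding the square gives $\|\nu_t-z-c_t\|_{A_t}=\alpha$. So $\nu_t-z\in E_t$ and $\|\nu_t-z\|\le\|\nu_t\|$, that is,
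$$\|z\|^2\le2u_t\langle x_t,z\rangle=\frac{u_tw_t}{\alpha}\|z\|_{A_t}^2 .$$
The directions not orthogonal to $x_t$ are dense, so
$$\frac1{u_t\lambda_t}\le\frac{w_t}\alpha.\tag{7}$$
Since $\|\nu_s-\vartheta\|_{A_s}\le\Gamma$ and $\lambda_s$ is nondecreasing,
$$\|\nu_s-\vartheta\|\le\Gamma/\sqrt{\lambda_t}\qquad\text{for }s\ge t.\tag{8}$$
Now $\|\nu_t-\vartheta\|^2=(u_t-\|\vartheta\|)^2+2u_t(\|\vartheta\|-\langle\vartheta,x_t\rangle)$. Hence (8) and (7) give
$$\|\vartheta\|-\langle\vartheta,x_t\rangle\le\frac{\Gamma^2}{2u_t\lambda_t}\le\frac{\Gamma^2}{2\alpha}\,w_t.\tag{9}$$

**Step 2: determinants from time $t$.** We have $\det A_{s+1}=(1+w_s^2)\det A_s$. Also $w_s^2\le\log_2(1+w_s^2)$, because $w_s\le1$. The AM–GM inequality for the eigenvalues of $A_t^{-1}A_{N+1}$ therefore gives
$$\frac1d\sum_{s=t}^Nw_s^2\le\frac1d\log_2\frac{\det A_{N+1}}{\det A_t}\le\log_2\Big(1+\frac1d\sum_{s=t}^N\|x_s\|_{A_t^{-1}}^2\Big).\tag{10}$$
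Taking $t=1$ and using Cauchy–Schwarz gives $\sum_sw_s\le\sqrt{dN\log_2(1+N)}$. With (9), this proves the case $\gamma>\alpha$.

**Step 3: no logarithm when $\gamma\le\alpha$.** Let $s\ge t$. The vector $u_t(x_s-x_t)=(\nu_s-\nu_t)+(u_t-u_s)x_s$ has norm at most $2\|\nu_s-\nu_t\|$. By (8) and (7),
$$\|x_s-x_t\|_{A_t^{-1}}\le\frac{4\Gamma}{u_t\lambda_t}\le8w_t,\qquad\text{so}\qquad\|x_s\|_{A_t^{-1}}\le9w_t .$$
Put $v_s=w_s\sqrt{N/d}$. Given $y\ge1$, apply (10) at the first $t$ with $v_t\le y$. This yields
$$\frac1N\sum_{s:\,v_s\le y}v_s^2\le\log_2(1+81y^2)\le\log_2(82y^2),$$
which also holds if there is no such $t$. Every $v\ge0$ satisfies
$$v\le2+\frac{v^2}{\max(v,8)}=2+\int_8^\infty v^2\,\mathbf 1\{v\le y\}\,\frac{dy}{y^2};$$
for $v\le8$ this is just $(v-4)^2\ge0$. Averaging over $s$,
$$\frac1N\sum_sv_s\le2+\int_8^\infty\frac{\log_2(82y^2)}{y^2}\,dy=2+\frac{\log_2(82\cdot64\,e^2)}8<4 .$$
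Thus
$$\sum_sw_s\le4\sqrt{dN}.\tag{11}$$
Combine this with (9) and $2\Gamma^2/\alpha\le2\alpha+6\gamma$. ∎

### 3.3 The second phase

Condition on the exploration phase. This fixes $\mathcal A$ and $N$, and the later noise is independent of it because $T$ is a stopping time. In the restarted clock, $r_s=\langle x_s,\theta_{\mathcal A}\rangle+\bar\sigma\xi_s$, where $\xi_s$ is conditionally centred and $|\xi_s|\le1$. Put $Z_t=\sum_{s<t}\xi_sx_s$.

For each $g\in\mathbb R^d$, Hoeffding's lemma shows that
$$\exp\Big(\langle g,Z_t\rangle-\tfrac12\sum_{s<t}\langle g,x_s\rangle^2\Big)$$
is a supermartingale starting at $1$. So is its average over $g\sim\mathcal N(0,I)$, which equals $\exp\big(\tfrac12\|Z_t\|_{A_t^{-1}}^2\big)/\sqrt{\det A_t}$. By Ville's maximal inequality, this average never exceeds $1/\delta$, except with probability $\delta$. Since $\det A_t\le n^d$, we then have
$$\|Z_t\|_{A_t^{-1}}^2\le d\log n+2\log(1/\delta)\le2dL\qquad\text{for all }t\le N.$$
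As $c_t-\theta_{\mathcal A}=A_t^{-1}(\bar\sigma Z_t-\theta_{\mathcal A})$, it follows that
$$\|c_t-\theta_{\mathcal A}\|_{A_t}\le\bar\sigma\sqrt{2dL}+\bar\theta\le b\sqrt d .$$

Apply the Lemma with $\vartheta=\theta_{\mathcal A}$, $\gamma=b\sqrt d$ and $\alpha=\sqrt{128d}\,\ell$.

- If $\gamma\le\alpha$, then $R'\le(23\ell+6b)\,d\sqrt n\le28\,BS\sqrt n$, because $b\le\sqrt B\le\frac45B$.
- If $\gamma>\alpha$, then $\log_2(1+N)\le2\ell$ gives $R'\le b^2d\sqrt n/(4\sqrt\ell)\le BS\sqrt n$.

This bounds the last term of (4). The two exceptional events have total probability at most $2\delta$, so the Theorem is proved. ∎

## 4. The normalisation cannot be dropped

This section is not used in the proof. It shows that the term $\ell$ in $B$ is a real cost of the algorithm.

**Proposition.** Fix $\bar\theta$, $\bar\sigma$, $\delta$, and a vector $\theta$ with exactly $S\ge2$ nonzero coordinates, padded with zeros to dimension $K$. For all large $n$ and all $K\ge n$ such that $b^2\le\ell$, SL-UCB satisfies $R_n\ge0.7\,\ell S\sqrt n$ with probability at least $1-2\delta$.

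*Proof.* Work on the two good events of Section 3 and let $n\to\infty$. By (6), $T=o(n)$ and $b/\sqrt T\to0$. So $N\sim n$, and eventually $\mathcal A$ is the whole support of $\theta$. Also $\gamma\le\alpha$.

By (11), some round $t$ of the second phase has $w_t\le4\sqrt{S/N}$. In that round,
$$u_t=\langle x_t,\nu_t\rangle\le\|\theta\|+2\alpha w_t=\|\theta\|+o(1).$$
Hence (7) gives $\|\theta\|\lambda_t\ge(2\sqrt2-o(1))\,\ell\sqrt n$.

Let $P$ be the orthogonal projection of $\mathbb R^{\mathcal A}$ onto $\theta^\perp$. Every unit vector $x\in\mathbb R^{\mathcal A}$ satisfies $\|\theta\|-\langle\theta,x\rangle\ge\frac12\|\theta\|\|Px\|^2$. Every round has nonnegative regret, so
$$R_n\ge\tfrac12\|\theta\|\operatorname{tr}\big(P(A_t-I)\big)\ge\tfrac12\|\theta\|(S-1)(\lambda_t-1)\ge(\sqrt2-o(1))(S-1)\,\ell\sqrt n .$$
Finally, $S-1\ge S/2$ and $\sqrt2/2>0.7$. ∎

When $b^2\le\ell/100$, the right side of (3) is at most $0.59\,\ell S\sqrt n$. Thus the statement without a normalisation is false, for example when $K=n^2$, $\bar\theta+\bar\sigma=1/15$, $\delta<1/7$ and $n$ is large. The condition $b^2\ge\ell$ in the Theorem is therefore sharp up to a constant factor.
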